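\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sco}{\mathrm{SCO}}
\newcommand{\isco}{\mathrm{ISCO}}
\begin{document}
\title{Circular time-like geodesics around a rotating dilaton black hole with four charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the circular time-like geodesics of the non-extremal Cveti\v{c}--Youm black holes, for every mass, every angular momentum and every choice of the four charges. This family contains the static dilaton black hole of Gibbons, Maeda, Garfinkle, Horowitz and Strominger, as well as the Kerr--Newman, Kerr--Sen and rotating Kaluza--Klein black holes. We prove that all circular geodesics are equatorial and vertically stable, and that for each sense of rotation there is exactly one circular light ray and exactly one marginally stable orbit. The radius, energy and angular momentum of the latter are strictly monotone in the spin of the black hole. They obey sharp bounds, given by the Schwarzschild values for direct orbits and by the extremal Kerr values for retrograde orbits. The proofs do not require the geodesic equations to separate.
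\end{abstract}

\section{Introduction}

The static charged black hole of low-energy string theory, known as the GMGHS solution \cite{gm,ghs}, belongs to a six-parameter family of rotating solutions of STU supergravity found by Cveti\v{c} and Youm \cite{cy}. In the Einstein frame the line element is \cite[\S 2.1]{cgp17}
\begin{equation}\label{metric}
ds^2=-\frac{G}{W}\Big(dt+\frac{a\beta\sin^2\theta}{G}\,d\varphi\Big)^2
+W\Big(\frac{dx^2}{X}+d\theta^2+\frac{X}{G}\sin^2\theta\,d\varphi^2\Big).
\end{equation}
The parameters are $m>0$, $|a|<m$ and four real numbers $\delta_i$ of arbitrary signs. Put $m_i=m\cosh2\delta_i$, and let $e_1,\dots,e_4$ be the elementary symmetric functions of the $m_i$. With $\kappa=\sqrt{m^2-a^2}$ and $u=a\cos\theta$,
\begin{gather*}
X=x^2-\kappa^2,\qquad G=x^2-m^2+u^2,\qquad \beta=\beta_1x+\beta_0,\\
S=x^2+e_1x+e_2+m^2+u^2-\beta_1^2,\qquad W=\sqrt{\beta^2+GS},\\
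\beta_1=2m(\Pi_c-\Pi_s),\qquad \beta_0=2m^2(\Pi_c+\Pi_s),
\end{gather*}
where $\Pi_c=\prod\cosh\delta_i$ and $\Pi_s=\prod\sinh\delta_i$. In the notation of \cite{cgp17}, $x=r-m$, $W^2=\Delta$, $\beta=\mathcal A_{\rm red}$ and $S=\nu$. The event horizon is at $x=\kappa$. The mass, angular momentum and charges are $M=e_1/4$, $J=a\beta_1/2$ and $Q_i=m\sinh2\delta_i$.

Four equal charges give the Kerr--Newman metric, and a single charge gives the Kaluza--Klein black hole. Two equal and two vanishing charges give the Kerr--Sen metric, whose static case is GMGHS. We measure radii by $\rho=x+M$, which is the Boyer--Lindquist radius in the Kerr--Newman case.

Blaga \cite{blaga} determined the circular time-like geodesics of the GMGHS metric from the roots of a cubic. She plotted the radii of the shortest circular orbit (SCO) and of the innermost stable circular orbit (ISCO). Boshkayev et al.\ \cite{bosh} proved uniqueness of the ISCO for a wider static family, in which the problem reduces to a quartic. For static four-charge black holes, the photon sphere is known to be unique \cite{cgp16}, and bounds on its size are studied in \cite{lulyu}. The bound $6M$ for the ISCO of a static black hole is derived in \cite{cen} under conditions on the matter.

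With rotation, the Kerr case is classical \cite{bpt}. The Kerr--Sen and Kaluza--Klein cases have been studied through their ISCO equations and numerical solutions \cite{liu,siahaan,aliev}. General theorems give the existence of circular light rays \cite{ch}, the behaviour of nearby time-like orbits \cite{dhr} and the parity of the number of marginally stable orbits \cite{chn}, but not uniqueness. For the full family (\ref{metric}), Cveti\v{c}, Gibbons and Pope \cite{cgp17} wrote down the equatorial radial equation. They noted that $W$ is in general irrational, so that the massive Hamilton--Jacobi equation does not separate. We know of no classification of the circular orbits of this family.

We prove the following for all values of the parameters. By the symmetry $(\varphi,a)\to(-\varphi,-a)$ it suffices to describe orbits with $d\varphi/dt>0$. These are direct for $a>0$ and retrograde for $a<0$. The energy $E$ and angular momentum $L$ of a particle are taken per unit mass.
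\begin{enumerate}
\item[(A)] Every circular time-like or null geodesic outside the horizon is equatorial and vertically stable.
\item[(B)] There is exactly one circular null geodesic, of radius $\rho_\sco$. There is one circular time-like geodesic at each $\rho>\rho_\sco$ and none elsewhere. Exactly one of these, at $\rho_\isco$, is marginally stable. Those outside it are stable and those inside it are unstable.
\item[(C)] At fixed $M$ and $Q_i$, the quantities $\rho_\sco$, $\rho_\isco$, $E_\isco$ and $L_\isco$ are strictly decreasing functions of the signed angular momentum $J$.
\item[(D)] For $J\ge0$,
\[
\rho_\sco\le3M,\quad \rho_\isco\le6M,\quad E_\isco^2\le\tfrac89,\quad L_\isco^2\le12M^2,
\]
with equality only for the Schwarzschild black hole. For every $J$,
\[
\rho_\sco<4M,\quad \rho_\isco<9M,\quad E_\isco^2<\tfrac{25}{27},\quad L_\isco^2<\tfrac{484}{27}M^2,
\]
and these constants are optimal.
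\end{enumerate}

Section 2 contains the geodesic equations and some inequalities between the parameters. In Section 3 we prove (A)--(D) in this order and compare with the static case.

\section{The geodesic equations}

Let $\epsilon=1$ for time-like and $\epsilon=0$ for null geodesics, and let $(-E,P_x,P_\theta,L)$ be the momenta. By the form of the inverse metric \cite[eq.\ (2.6)]{cgp17}, the geodesics are the zero-level trajectories of the Hamiltonian $(XP_x^2+P_\theta^2-F)/2W$, where
\begin{equation}\label{F}
F=Xp^2+SE^2-\frac{L^2}{\sin^2\theta}-\epsilon W,\qquad p=\frac{\beta E-aL}{X}.
\end{equation}
A dot will denote the derivative with respect to the affine parameter. Then $2W\dot t=F_E$ and $2W\dot\varphi=-F_L$.

A geodesic is \emph{circular} if $x>\kappa$ and $\theta\in(0,\pi)$ are constant along it. This happens exactly when $F=F_x=F_\theta=0$. On the equator $F_{x\theta}=0$, so small perturbations of a circular orbit obey
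\[
2W^2\,\delta\ddot x=XF_{xx}\,\delta x,\qquad 2W^2\,\delta\ddot\theta=F_{\theta\theta}\,\delta\theta .
\]
The orbit is vertically stable if $F_{\theta\theta}<0$. It is radially stable, marginally stable or unstable according as $F_{xx}$ is negative, zero or positive.

Newton's inequalities for four positive numbers, together with $m_i\ge m$, give
\begin{equation}\label{newton}
\begin{gathered}
3e_1^2\ge8e_2,\quad 4e_2^2\ge9e_1e_3,\quad e_1e_2\ge6e_3,\quad e_2e_3\ge6e_1e_4,\quad e_2^2\ge36e_4,\\
e_1\ge4m,\quad e_2\ge6m^2,\quad e_3\ge m^2e_1 .
\end{gathered}
\end{equation}
The numbers $\beta_0,\beta_1$ are positive and $(\beta_0\pm m\beta_1)^2=\prod(m_i\pm m)$. Hence
\begin{equation}\label{betaid}
2\beta_0\beta_1=e_3+m^2e_1,\qquad \beta_0^2+m^2\beta_1^2=e_4+m^2e_2+m^4 .
\end{equation}
Since $(m_i^2-m^2)(m_j^2-m^2)\le(m_im_j-m^2)^2$, we have
\[
|\beta_0^2-m^2\beta_1^2|=\prod(m_i^2-m^2)^{1/2}\le(m_1m_2-m^2)(m_3m_4-m^2).
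\]
Averaging over the three ways of pairing the indices gives
\begin{equation}\label{pair}
|\beta_0^2-m^2\beta_1^2|\le e_4-\tfrac13m^2e_2+m^4 .
\end{equation}
From (\ref{betaid}), (\ref{pair}) and Maclaurin's inequalities $e_2\le6M^2$, $e_4\le M^4$ we obtain
\begin{equation}\label{betabd}
\tfrac23m^2e_2\le\beta_0^2\le(M^2+m^2)^2,\qquad \tfrac23m^2e_2\le m^2\beta_1^2\le(M^2+m^2)^2 .
\end{equation}

Using (\ref{betaid}), we can write
\begin{equation}\label{W2}
W^2=x^2s+w_3x+w_4,\qquad s=x^2+e_1x+w_2,
\end{equation}
where
\[
w_2=e_2+2u^2,\qquad w_3=e_3+u^2e_1,\qquad w_4=e_4-u^2\gamma+u^4,\qquad \gamma=\beta_1^2-e_2 .
\]
By (\ref{betaid}) and (\ref{betabd}), $m^2\gamma=e_4+m^4-\beta_0^2<e_4$, so $w_4>0$. In particular $\tau=W_x/W$ is positive for $x>0$.

For $E\ne0$ put $b=L/E$, $k=b^2/\sin^2\theta$ and $y=\beta_0-ab$. Then $F=E^2f-\epsilon W$, where
\begin{equation}\label{f}
f=s+m^2-u^2-k+D,\qquad D=\frac{Xp^2}{E^2}-\beta_1^2=\frac{2\beta_1yx+y^2+\beta_1^2\kappa^2}{X}.
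\end{equation}

\section{The time-like geodesics}

\subsection{The plane of the circular geodesics}

Put $z=\sin^2\theta$, $U=a^2z=a^2-u^2$, $\sigma=zW_z/W$ and $\sigma_+=\max(\sigma,0)$. From (\ref{W2}),
\[
2\sigma W^2=U(\gamma-2u^2-e_1x-2x^2).
\]
If $\sigma>0$, then $\gamma>2u^2$, and therefore
\begin{equation}\label{sig}
2\sigma W^2\le(m^2-u^2)\gamma\le w_4\le e_4 .
\end{equation}

\begin{lemma}\label{l1}
For $x>0$ we have $\tau s>(1+\sigma_+)s_x$.
\end{lemma}
\begin{proof}
By (\ref{betabd}) and $u^2\le e_2/6$, we have $w_4\le e_4+u^2e_2/2$. With (\ref{sig}) this gives
\[
2(1+\sigma_+)W^2\le2x^2s+2w_3x+v,\qquad v=3e_4+u^2e_2 .
\]
Hence $2W^2[\tau s-(1+\sigma_+)s_x]$ is at least
\[
e_1x^4+(e_1^2+2w_2)x^3+3(e_1w_2-w_3)x^2+(2w_2^2-e_1w_3-2v)x+(w_2w_3-e_1v).
\]
All the coefficients are non-negative, because (\ref{newton}) gives
\begin{gather*}
w_3\le2e_3<e_1w_2,\qquad e_1w_3+2v\le\big(\tfrac89+\tfrac16\big)e_2^2+2u^2e_2<2w_2^2,\\
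e_1v\le e_2e_3+u^2e_1e_2\le w_2w_3 .\qedhere
\end{gather*}
\end{proof}

\begin{proposition}\label{p1}
Suppose that $F=F_x=0$ at a point with $x>\kappa$ and $0<\theta<\pi$, and that $(E,L)\neq(0,0)$. Then $E\ne0$, $L\neq0$ and $F_z>0$.
\end{proposition}
\begin{proof}
If $E=0$, then $F_x=-2xp^2-\epsilon W_x=0$ forces $p=\epsilon=0$, and $F=0$ then gives $L=0$. So $E\ne0$, and
\[
f=\epsilon W/E^2\ge0,\qquad f_x=\tau f,\qquad zF_z=E^2(k-U-\sigma f).
\]
It suffices to prove $k>U+\sigma_+f$. Assume instead that
\begin{equation}\label{hyp}
k\le U+\sigma_+f .
\end{equation}

We first show that $k\le\frac23e_2$. This is clear if $\sigma\le0$, since $U\le e_2/6$. Let $\sigma>0$ and suppose $k>\frac23e_2\ge4m^2$. From (\ref{f}),
\[
(xD)_x=-(xp/E-\beta_1)^2-\kappa^2p^2/E^2\le0,
\]
so that
\[
f\le f+xf_x\le3x^2+2e_1x+e_2+m^2+u^2-k\le3x^2+2e_1x+e_2 .
\]
On the other hand, (\ref{sig}), (\ref{W2}) and (\ref{newton}) give
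\[
2\sigma\le\frac{w_4}{w_4+e_3x+e_2x^2}\le\frac{e_4}{e_4+e_3x+e_2x^2}\le\frac{e_2}{e_2+2e_1x+3x^2}.
\]
Thus $\sigma f\le e_2/2$, and (\ref{hyp}) gives $k\le\frac23e_2$, a contradiction.

It follows from (\ref{betabd}) that $a^2b^2=Uk\le\beta_0^2$, so $y\ge0$. Then $D\ge0$ and $D_x\le0$. Since $m^2-u^2\ge U$, equations (\ref{f}) and (\ref{hyp}) yield $(1+\sigma_+)f\ge s$ and $\tau f=f_x\le s_x$. These contradict Lemma~\ref{l1}.
\end{proof}

Since $F_\theta=F_z\sin2\theta$, a circular geodesic must have $\theta=\pi/2$, and there $F_{\theta\theta}=-2F_z<0$. This proves (A).

From now on $\theta=\pi/2$. A prime denotes the derivative with respect to $x$; when it acts on $F$, $f$, $D$, $R$ or $p$, the constants $E$ and $L$ are held fixed. On the equator
\begin{equation}\label{eq}
W^2=\prod(x+m_i),\qquad \tau=\frac12\sum\frac1{x+m_i}\le\frac2{x+m}.
\end{equation}

\subsection{Circular geodesics}

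The radial equation is $W^2\dot x^2=R$, where
\[
R=XF=N-\epsilon XW,\qquad N=(\beta E-aL)^2+X(SE^2-L^2).
\]
For the Kerr metric $R$ is a quartic, and its zeros outside the horizon can be counted by locating a zero inside, as in Wilkins' work \cite{wilkins}. Here $R$ is not a polynomial, and we count its zeros with the argument principle.

\begin{proposition}\label{p2}
If $(E,\epsilon)\ne(0,0)$, then $R$ has at most $2+\epsilon$ zeros in $[\kappa,\infty)$, counted with multiplicity.
\end{proposition}
\begin{proof}
We prove this bound in the whole half-plane $\operatorname{Re}x>0$. There $R$ is holomorphic and depends continuously on the parameters. It does not vanish identically, because
\[
R=(E^2-\epsilon)x^4+(4E^2-2\epsilon)Mx^3+O(x^2).
\]
By Hurwitz's theorem it is enough to treat generic parameters. We may therefore assume that $m<m_1<m_2<m_3<m_4$, that $E^2\ne\epsilon$, and that $GL+a\beta E\ne0$ at each point $x=-m_i$.

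From $X=G+a^2$ and $W^2=\beta^2+GS$ we get
\[
GN=XW^2E^2-(GL+a\beta E)^2 .
\]
At $x=-m_i$ we have $W=0$ and $G>0$, so $R(-m_i)=N(-m_i)<0$. Also $R(-\kappa)\ge0$. Hence $R$ has a zero in $(-m_1,-\kappa]$.

If $\epsilon=0$, then $R$ is a quartic with positive leading coefficient. It has a further zero in $(-\infty,-m_1)$, which leaves at most two in the half-plane.

If $\epsilon=1$, then $R$ is holomorphic in the plane slit along $[-m_4,-m_3]$ and $[-m_2,-m_1]$, and it is continuous up to each side of the slits. At an interior point of a slit, $N$ is real, $X$ is positive, and $W$ is purely imaginary and non-zero. So $R$ is not real there. At the end points $R$ is negative. The boundary values of $R$ thus avoid $[0,\infty)$, and $R$ has winding number zero around each slit. Its winding number on a large circle is four. Hence $R$ has exactly four zeros in the slit plane, and one of them is negative.
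\end{proof}

We next determine the radii at which circular orbits exist. On the equator
\[
g_{tt}=-\frac GW,\qquad g_{t\varphi}=-\frac{a\beta}W,\qquad h:=g_{\varphi\varphi}=\frac{W^2+a^2S}W=\frac{\beta^2+XS}{W},
\]
and $g_{t\varphi}^2-g_{tt}h=X$. By (\ref{eq}), $Wg_{tt}'=\tau G-2x<0$.

We also have $h'>0$. Indeed, $Wh'=\tau(W^2-a^2S)+a^2S'$ is an affine function of $a^2$ which is positive at $a=0$, so it suffices to check $a^2=m^2$. By (\ref{newton}), (\ref{betabd}) and the non-negativity of the right side of (\ref{pair}),
\[
m^2S-W^2\le m^2(e_2+m^2-\beta_1^2)-e_4\le\tfrac13m^2e_2+m^4-e_4\le2m^4 .
\]
Therefore $\tau(m^2S-W^2)\le4m^3<m^2S'$, as required. Since $h(\kappa)>0$, it follows that $h>0$ throughout the exterior.

Introduce the potentials $H_\pm=(-g_{t\varphi}\pm\sqrt X)/h$, as in \cite{ch}. For $\epsilon=0$,
\begin{equation}\label{null}
R=Wh\,(E-H_+L)(E-H_-L).
\end{equation}
Let $x_0$ be a critical point of $H_+$, and take $L=1$, $E=H_+(x_0)$. Then $R$ has a multiple zero at $x_0$, and $E\neq0$ by Proposition~\ref{p1}. By Proposition~\ref{p2} this zero is exactly double and there is no other. As $R>0$ at infinity, $R''(x_0)>0$, which means $H_+''(x_0)<0$.

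Every critical point of $H_+$ is thus a non-degenerate maximum, so there is at most one. There is at least one, because $H_+'\to+\infty$ at the horizon and $H_+\sim1/x$ at infinity. Call it $x_\sco$. Then $H_+'>0$ for $x<x_\sco$, while $H_+'<0<H_+$ for $x>x_\sco$. The same description holds for $-H_-$, which is $H_+$ with $a$ replaced by $-a$.

A circle traversed with angular velocity $\Omega$ is time-like when
\[
n(x,\Omega):=-(g_{tt}+2g_{t\varphi}\Omega+h\Omega^2)=h(H_+-\Omega)(\Omega-H_-)
\]
is positive, and it is a geodesic when $n_x=0$. Since $g_{tt}'<0<h'$, the function $n_x$ is a concave quadratic in $\Omega$ with one negative root and one positive root $\Omega(x)$. Moreover
\[
n_x(x,H_\pm)=\pm h\,(H_+-H_-)\,H_\pm' .
\]
For $x\le x_\sco$ this gives $\Omega(x)\ge H_+$, with equality only at $x_\sco$. For $x>x_\sco$ it gives $\Omega(x)<H_+$. Finally, $\Omega(x)>H_-$ everywhere. This is obvious if $H_-\le0$, while $H_->0$ implies $H_-'<0$ and hence $n_x(x,H_-)>0$.

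The geodesic with angular velocity $\Omega(x)$ is therefore time-like exactly for $x>x_\sco$, and null exactly for $x=x_\sco$.

\subsection{Stability of the circular geodesics}

For $x>x_\sco$ the circular orbit has
\[
L(x)=\frac{g_{t\varphi}+h\Omega}{\sqrt n},\qquad E(x)=\sqrt n+\Omega L(x).
\]
At infinity $\Omega^2\sim M/x^3$, $E\to1$ and $L\sim\sqrt{Mx}$. By Proposition~\ref{p1} neither $E$ nor $L$ vanishes, so both are positive. Both tend to $+\infty$ as $x\to x_\sco$, where $n\to0$ and $g_{t\varphi}+h\Omega\to\sqrt X$.

Differentiating $F=0$ along the family gives the usual relation $dE/dx=\Omega\,dL/dx$. To differentiate $F'=0$, let $g$ be the $(t,\varphi)$ block of the metric, $P=(-E,L)^T$ and $\xi=g^{-1}P=(1,\Omega)^T/\sqrt n$. Then
\[
F/W=-P^Tg^{-1}P-1,\qquad (F/W)'=\xi^Tg'\xi .
\]
Put $\eta=(-\Omega,1)^T$. Along the family, $dP/dx=\eta\,dL/dx$ and $\eta^Tg^{-1}\eta=n/X$. Since $\xi^Tg'\xi=0$, we also have $g'\xi=(g_{t\varphi}'+h'\Omega)\,\eta/\sqrt n$. Therefore
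\begin{equation}\label{c}
F''=-c\,\frac{dL}{dx},\qquad c=\frac{2W\sqrt n}{X}\,(g_{t\varphi}'+h'\Omega).
\end{equation}
Here $c>0$, because $g_{t\varphi}'+h'\Omega=(g_{t\varphi}'^{\,2}-g_{tt}'h')^{1/2}$ for the positive root $\Omega$.

Consider a critical point of $L(x)$. By (\ref{c}), $R$ has a zero of order at least three there. By Proposition~\ref{p2} the order is exactly three, and $R$ has no other zero in $[\kappa,\infty)$. Since $R(\kappa)\ge0$, the function $R$ is positive to the left of this zero, and so
\begin{equation}\label{F3}
F'''<0 .
\end{equation}
Differentiating (\ref{c}) along the family at this point, where $dE/dx=dL/dx=0$, gives $d^2L/dx^2=-F'''/c>0$.

Every critical point of $L(x)$ is thus a non-degenerate minimum. As $L\to\infty$ at both ends of the family, there is exactly one, which we call $x_\isco$. By (\ref{c}) the orbits are unstable for $x<x_\isco$ and stable for $x>x_\isco$. This proves (B).

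The proof shows also that $E$ and $L$ both attain their minima at the ISCO, that $E_\isco<1$, and that exactly one circular orbit has $E=1$.

\subsection{Dependence on the angular momentum of the black hole}

Fix $m$ and the $\delta_i$, and let $a$ vary in $(-m,m)$. This keeps $M$ and the $Q_i$ fixed, and $J$ is a positive multiple of $a$. The SCO and the ISCO are non-degenerate critical points, so they depend smoothly on $a$. We shall use the identities
\begin{gather}
Xp'+2xp=\beta_1E,\qquad Xp''=-4xp'-2p,\label{pid}\\
F'=2Xpp'+2xp^2+S'E^2-\epsilon W',\qquad F''=2Xp'^2-2p^2+2E^2-\epsilon W''.\label{Fd}
\end{gather}

\begin{lemma}\label{l2}
Let $Z=xW'$ and $T=2x^2+e_1x+e_2/4$. Then $Z'/Z>T'/T$ for $x>0$.
\end{lemma}
\begin{proof}
Put $Y=W^2$, $A=xY'/Y$ and $B=1+xY''/Y'$. The function $A=\sum x/(x+m_i)$ is increasing, so $B\ge A$. Hence
\[
\frac{xZ'}Z=B-\frac A2\ge\frac B2=2-\frac{3e_1x^2+4e_2x+3e_3}{2Y'},
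\qquad \frac{xT'}T=2-\frac{2e_1x+e_2}{2T}.
\]
The difference $(2e_1x+e_2)Y'-(3e_1x^2+4e_2x+3e_3)T$ equals
\[
2e_1x^4+(3e_1^2-4e_2)x^3+\big(\tfrac94e_1e_2-6e_3\big)x^2+(e_2^2-e_1e_3)x+\tfrac14e_2e_3,
\]
which is positive by (\ref{newton}).
\end{proof}

\begin{lemma}\label{l3}
At the ISCO, $p>0$, $p'<0$ and $-p''/p'>1/x$.
\end{lemma}
\begin{proof}
We claim that $3xp'+2p<0$ at the ISCO. For $a=0$ this holds because $xp=Ex\beta/X$ is positive and decreasing. By continuity in $a$ it remains to exclude equality.

Suppose $p'=-2p/3x$, and put $\zeta=X/x^2\in(0,1)$. By (\ref{pid}), $2xp(1-\zeta/3)=\beta_1E$. The equations $F'=F''=0$ become
\[
W'=(2x+e_1)E^2+2xp^2\big(1-\tfrac23\zeta\big),\qquad W''=2E^2-2p^2\big(1-\tfrac49\zeta\big).
\]
They give $Z'=W'+xW''\le T'E^2$. By (\ref{betabd}) they also give
\[
\frac Z{E^2}=2x^2+e_1x+\frac{1-\frac23\zeta}{2(1-\frac13\zeta)^2}\,\beta_1^2\ge2x^2+e_1x+\tfrac38\beta_1^2\ge T .
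\]
This contradicts Lemma~\ref{l2}, and the claim follows.

If $p'\ge0$, the claim and (\ref{pid}) would give $\beta_1E<(X-3x^2)p'\le0$. So $p'<0$, and then $2xp=\beta_1E-Xp'>0$. Finally $Xp''=-4xp'-2p>-xp'$, so $-p''/p'>x/X>1/x$.
\end{proof}

Put $\Phi=L+ap$. On the orbit, $\Phi=W\dot\varphi>0$. On the equator $S$, $W$ and $\beta$ do not depend on $a$, while $X_a=2a$. Hence
\begin{equation}\label{partials}
F_L=-2\Phi,\qquad F_a=-2p\,\Phi,\qquad EF_E=2(F+\epsilon W+L\Phi).
\end{equation}
Let $x_a$, $E_a$, $L_a$ be the derivatives with respect to $a$ of the ISCO values, and consider the function of $x$
\[
V=F_EE_a+F_LL_a+F_a .
\]
Differentiating $F=F'=F''=0$ with respect to $a$ shows that, at the ISCO,
\[
V=V'=0,\qquad V''=-F'''x_a .
\]
Since $F$ vanishes there to third order, (\ref{partials}) gives
\begin{equation}\label{V}
\frac V{2\Phi}=\frac{E_a}E\,(\psi+L)-L_a-p+O\big((x-x_\isco)^3\big),\qquad \psi=\frac W{L+ap}.
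\end{equation}

By Lemma~\ref{l3} we may use $p$ instead of $x$ as a local coordinate. The condition $V'=0$ reads $E_a\psi_p=E$, so $\psi_p$ never vanishes at the ISCO. For $a=0$ it equals $W'/(Lp')<0$. By continuity $\psi_p<0$ for all $a$, and hence $E_a<0$. The condition $V=0$ then gives
\[
L_a=(E_a/E)(\psi+L)-p<0 .
\]

For the radius, we compute
\[
\Phi\,\psi_{pp}=2\sqrt W\,\big(\sqrt W\big)_{pp}+2W\Big(\frac a\Phi-\frac{W_p}{2W}\Big)^2 .
\]
By Lemma~\ref{l3},
\[
p'^2\big(\sqrt W\big)_{pp}=\big(\sqrt W\big)''-\frac{p''}{p'}\big(\sqrt W\big)'>\frac1x\Big[x\big(\sqrt W\big)'\Big]'>0,
\]
because $x(\sqrt W)'=\frac14\sqrt W\sum x/(x+m_i)$ is increasing. So $\psi_{pp}>0$, and (\ref{V}) gives $V''<0$. Together with (\ref{F3}) this yields $x_a<0$.

For the SCO take $\epsilon=0$ and $E=1$, so that $F=F'=0$ and $F''>0$. Differentiating these two equations with respect to $a$ gives $dL/da=-p$ and $F''\,dx_\sco/da=2\Phi p'$. By (\ref{pid}) and (\ref{Fd}), the equation $F'=0$ reads $2p(xp-\beta_1)=S'>0$. Thus $p$ never vanishes, and it is positive because it is so for $a=0$. Hence $xp>\beta_1$ and $Xp'=\beta_1-2xp<0$. So $x_\sco$ is strictly decreasing, and (C) is proved.

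\subsection{Bounds for the SCO and the ISCO}

Choose units with $M=1$, so that $e_1=4$ and $\rho=x+1$. The case $m=1$ is the Kerr metric. There the constants in (D) are the values at $a=0$ and the limits as $a\to-1$ \cite{bpt}. With (C), this proves (D) for Kerr and shows that the constants are optimal.

Assume now that $m<1$, and put $\nu=1-m$ and $q=(1+m^2)/2\le1-\nu/2$.

\begin{lemma}\label{l4}
For $x\ge5$,
\[
\frac{\rho W''}{W'}\ge1-\frac{4\nu^3}{x^3},\qquad W'\le2\rho\,\exp\frac{4\nu^3}{3x^3},\qquad \frac1\tau\ge\frac\rho2-\frac{6-e_2}{4x}.
\]
\end{lemma}
\begin{proof}
Write $\langle\cdot\rangle$ for the mean over $i$. Define $d_i$ by $1/(x+m_i)=\frac12\tau(1+d_i)$, and put $\chi=\langle d_i^2\rangle$. Then $\langle d_i\rangle=0$ and $W''/W'=\frac12\tau(1-\chi)$.

Since $\tau/2\ge1/\rho$, each $d_i$ is at most $d:=\nu/(x+m)\le\nu/x\le\frac15$. Consequently each $d_i$ is at least $-3d$. Averaging $(d-d_i)(d_i+3d)\ge0$ gives $\chi\le3d^2$. Moreover
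\[
\frac{\rho\tau}2=\Big\langle\frac1{1+d_i}\Big\rangle=1+\Big\langle\frac{d_i^2}{1+d_i}\Big\rangle\ge1+\frac\chi{1+d}.
\]
Therefore
\[
\frac{\rho W''}{W'}\ge1-\frac{\chi(d+\chi)}{1+d}\ge1-3d^3\,\frac{1+3d}{1+d}\ge1-4d^3,
\]
which gives the first inequality. The second follows by integrating the first from $x$ to infinity, where $W'/2\rho\to1$. For the third, note that $\langle(m_i-1)^2\rangle=(6-e_2)/2$, so
\[
\frac\tau2=\frac1\rho+\frac1{\rho^2}\Big\langle\frac{(m_i-1)^2}{x+m_i}\Big\rangle\le\frac1\rho\Big(1+\frac{6-e_2}{2\rho x}\Big).
\]
Taking reciprocals completes the proof.
\end{proof}

By (C), it is enough to prove the bounds for $a=0$ and for $a$ arbitrarily close to $-m$. For $a\le0$ and $b\geq0$, the function $D$ in (\ref{f}) is a power series in $1/x$ with non-negative coefficients, and
\[
f=x^2+4x+e_2+m^2-b^2+D .
\]
We compare $D$ with its Kerr counterpart in two cases.

\emph{Case I: $a=0$.} By (\ref{betaid}), $2\beta_0\beta_1\le8q$ and $\beta_0^2+m^2\beta_1^2\le1+6m^2+m^4\le8q$. So the coefficients of $D$ are at most those of $qD_*$, where
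\[
D_*=\frac8{x-1}.
\]

\emph{Case II: $a=-m$ and $0\le b\le b_*$.} Now $y=\beta_0+mb$. By (\ref{betaid}) and (\ref{betabd}), $2\beta_1y\le4q(2+b_*)$ and $y\le2q+mb_*\le\sqrt q\,(2+b_*)$. The same comparison therefore holds with
\[
D_*=\frac{4(2+b_*)}x+\frac{(2+b_*)^2}{x^2}.
\]

In both cases, for $x>1$,
\begin{equation}\label{cmp}
0\le D\le qD_*,\qquad 0\le-D'\le-qD_*',\qquad 0\le D''\le qD_*'' .
\end{equation}
From (\ref{cmp}) we shall derive finitely many strict inequalities at a fixed point $x_*$, for $b$ in the compact interval $[0,b_*]$. In Case II they persist by continuity for $a$ slightly larger than $-m$, and we draw the conclusions about orbits for such $a$.

\medskip\noindent\emph{The SCO.} Take $(x_*,b_*)=(2,\sqrt{27})$ in Case I and $(3,7)$ in Case II. At $x_*$ one checks that
\[
x^2+4x+7-b_*^2+D_*=0,\qquad 2x+4+D_*'=0 .
\]
By (\ref{cmp}), $f(x_*)<0$ for $b=b_*$, and $f'(x_*)>0$ for all $b\in[0,b_*]$. By (\ref{null}), the first inequality gives $H_+(x_*)>1/b_*$. The circular light ray therefore has $b=1/\max H_+<b_*$. For this $b$ the function $f'$ is increasing and vanishes at $x_\sco$. Hence $x_\sco<x_*$, as required.

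\medskip\noindent\emph{The ISCO.} Take the following values, where $D_*$ and its derivatives are evaluated at $x_*$, and $f_*'=2x_*+4+D_*'$:
\[
\begin{array}{c|cccccc}
 & x_* & b_*^2 & D_* & D_*' & D_*'' & f_*'\\ \hline
\text{I} & 5 & 13.5 & 2 & -0.5 & 0.25 & 13.5\\
\text{II} & 8 & 19.36 & 3.84 & -0.56 & 0.16 & 19.44
\end{array}
\]
These decimals are exact. In both cases, at $x=x_*$,
\begin{equation}\label{kerr}
b_*^2=x+5+D_*-\tfrac12\rho D_*',\qquad \rho D_*''-D_*'=2 .
\end{equation}
By (\ref{cmp}), for $0\le b\le b_*$ we have
\[
f_*'+\nu/4\le f'\le2x+4\le4x .
\]

For $b=0$, Lemma~\ref{l1} gives $f-f'/\tau\ge s-s'/\tau>0$. For $b=b_*$, Lemma~\ref{l4}, (\ref{cmp}) and (\ref{kerr}) give
\[
f-\frac{f'}\tau\le f-\frac{\rho f'}2+6-e_2=x+4+m^2-b_*^2+D-\frac{\rho D'}2<0 .
\]
Thus $f'=\tau f>0$ for some $b\in(0,b_*)$. This gives the circular time-like geodesic at $x_*$, with $E^2=W/f=W'/f'$ and $L=bE$.

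This orbit is stable. Indeed, by Lemma~\ref{l4}, (\ref{cmp}) and (\ref{kerr}),
\[
\frac{\rho F''}{E^2}=\rho f''-\frac{\rho W''}{W'}f'
\le-2+\rho D''-D'+\frac{4\nu^3(2x+4)}{x^3}\le-\nu+\frac{56}{125}\nu<0 .
\]
Hence $x_\isco<x_*$. Since $f_*'<20$, its energy satisfies
\[
E^2\le\frac{2\rho}{f_*'}\cdot\frac{e^{4\nu/375}}{1+\nu/80}<\frac{2\rho}{f_*'} .
\]
The last expression equals $8/9$ in Case I and $25/27$ in Case II. It follows that $L^2<b_*^2E^2$ is less than $12$ and $484/27$ respectively. As the ISCO minimizes both $E$ and $L$, the proof of (D) is complete.

\medskip
We finally compare with the static case. The GMGHS black hole of charge $Q$ corresponds to $a=0$ and $m_1=m_2=m=M-Q^2/2M$, $m_3=m_4=2M-m$. The radial coordinate of \cite{blaga} is $r=\rho+Q^2/2M$. In this case (B) is the classification found there. The ISCO is known explicitly \cite{bosh}:
\[
r_\isco=2M\big[1+(m/M)^{1/3}+(m/M)^{2/3}\big].
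\]

The structure of the circular orbits of the GMGHS black hole thus persists with arbitrary rotation and four independent charges. For each sense of rotation there are no circular time-like geodesics with $|L|<L_\isco$, and exactly two for each $|L|>L_\isco$. The inner one is unstable and lies between the SCO and the ISCO, while the outer one is stable. Our results concern neutral particles and non-extremal black holes. They do not cover the more general dyonic solutions of Chow and Comp\`ere \cite{cc}, which need not have an equatorial reflection symmetry.

\end{document}
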